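\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}
\DeclareMathOperator{\rank}{rank}

\title{Indistinguishability, symmetry, low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
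Two distributions on $n$ bits are $k$-indistinguishable if they agree on every $k$ coordinates. Bogdanov, Dinesh, Filmus, Ishai, Kaplan, and Srinivasan (ITCS 2022) asked whether simple tests can tell such distributions apart when both are sampled by low-degree polynomials over $\F_2$.

We show that the least degree at which OR can distinguish two $\Omega(\sqrt n)$-indistinguishable distributions is $\Theta(\log n)$. This settles one of their open questions; the previous lower bound was $\omega(1)$. The same proof shows that for every constant degree, polylogarithmic indistinguishability fools polynomial-size decision trees.

For constant-depth circuits we prove the opposite. We construct two distributions of degree three that are $n^{1/3-o(1)}$-indistinguishable, and that an $\AC$ circuit distinguishes with advantage $1-o(1)$. The previous construction had logarithmic degree. Hence Braverman's theorem does not extend to pairs of distributions of constant degree. We show that Bazzi's theorem on depth-two circuits does not extend either.
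\end{abstract}

\section{Introduction and our results}

Two distributions $X$ and $Y$ over $\zo^n$ are \emph{$k$-indistinguishable} if their projections $X_S$ and $Y_S$ are identically distributed whenever $S \subseteq [n]$ has size at most $k$. The \emph{advantage} of a test $f\colon \zo^n \to \zo$ is $|\E[f(X)] - \E[f(Y)]|$. A \emph{source of degree $d$} is the distribution of $(P_1(x), \ldots, P_n(x))$, where the $P_i$ are polynomials over $\F_2$ of degree at most $d$ and the \emph{seed} $x$ is uniform. There is no bound on the length of the seed.

If $Y$ is uniform, then $k$-indistinguishability says that $X$ is $k$-wise uniform. In this case polylogarithmic $k$ fools polynomial-size CNFs, by a theorem of Bazzi \cite{Baz09}, and all of $\AC$, by a theorem of Braverman \cite{Bra10}. General pairs behave differently. Bogdanov, Ishai, Viola, and Williamson \cite{BIVW16} observed that bounded indistinguishability is dual to approximate degree. Consequently OR can have constant advantage for $k = \Omega(\sqrt n)$ \cite{NS94}, and $\AC$ can for $k = n^{0.99}$ \cite{BT17}. Such a pair is a scheme for sharing a secret bit in which any $k$ parties learn nothing, while reconstruction is very cheap.

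Bogdanov, Dinesh, Filmus, Ishai, Kaplan, and Srinivasan \cite{BDF22} asked which of the two behaviors occurs when $X$ and $Y$ are easy to sample, and in particular when they have low degree. Tests with large advantage give secret sharing in which both sharing and reconstruction are simple. Proofs that no such test exists have applications to leakage-resilient cryptography. We first consider the OR test and then general constant-depth circuits.

Throughout, the letter $c$ stands for a positive absolute constant whose value may change each time it appears, and $c_x$ may in addition depend on $x$. We write $\log$ for the logarithm in base $2$.

\subsection{The OR function}

To our knowledge, the following is the best that was known about OR.

\begin{theorem}[\cite{BDF22}] \label{thm:known}
\leavevmode
\begin{enumerate}
\item There are $c\sqrt n$-indistinguishable sources of degree $c \log n$ on $\zo^n$ on which $\OR$ has advantage at least $c$.
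\item There is a function $f$ such that $\OR$ has advantage at most $\eps$ on any two $f(d,\eps)$-indistinguishable sources of degree $d$. One can take $f(1,\eps) = c\log(1/\eps)$ and $f(2,\eps) = c \log^{10}(1/\eps)$.
\end{enumerate}
\end{theorem}

For $d \ge 3$ the second item rests on the regularization of polynomials (cf.~\cite{KL08}), which gives a very rapidly growing $f$. The work \cite{BDF22} singles out the problem of finding the least degree for which the first item holds. Theorem~\ref{thm:known} places it between $\omega(1)$ and $c\log n$.

\paragraph{Our results.}
We prove a bound that is singly exponential in the degree, and polylogarithmic in $1/\eps$ for each fixed degree.

\begin{theorem} \label{thm:or}
Let $d \ge 1$, $0 < \eps < 1$, and $\lambda := \ln(4/\eps)$. There is
\[
  k \le c \sqrt{\lambda} \cdot \min\Bigl\{ \bigl(c + c\lambda/d\bigr)^{d/2},\ 2^{d + \sqrt{d\lambda} + \lambda} \Bigr\}
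\]
such that, for every $n$, $\OR$ has advantage at most $\eps$ on any two $k$-indistinguishable sources of degree $d$ on $\zo^n$.
\end{theorem}

For constant $\eps$ the second bound is $2^{d + c_\eps \sqrt d}$. So constant advantage on $k$-indistinguishable sources requires degree $(1-o(1))\log k$. Together with the first item of Theorem~\ref{thm:known}, this solves the problem above.

\begin{corollary} \label{cor:degree}
The least degree of a pair of $\Omega(\sqrt n)$-indistinguishable sources on $\zo^n$ on which $\OR$ has advantage $\Omega(1)$ is $\Theta(\log n)$.
\end{corollary}

The first bound gives $f(d,\eps) \le c_d \log^{(d+1)/2}(2/\eps)$. For $d = 2$ this lowers the exponent from $10$ to $3/2$. It also applies to decision trees. Indeed, deleting or negating coordinates preserves both degree and indistinguishability. So Theorem~\ref{thm:or} holds for every conjunction of literals, and we can sum over the accepting leaves.

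\begin{corollary} \label{cor:trees}
A decision tree with $s \ge 2$ leaves has advantage at most $\eps$ on any two sources of degree $d$ that are $c_d \log^{(d+1)/2}(s/\eps)$-indistinguishable.
\end{corollary}

As in \cite{BDF22}, we find a few coordinates that nearly determine the OR of all coordinates. What is new is the bound on their number. We write $\binom{r}{\le d} := \sum_{i \le d} \binom ri$.

\begin{lemma} \label{lem:few}
Let $X$ be a source of degree $d$ on $\zo^n$, let $r \ge 1$ be an integer, and let $D := \binom{r}{\le d}$. There is a set $S \subseteq [n]$ of size at most $3D$ such that
\[
  \Pr[X_S = 0 \text{ and } X \ne 0] \le 2D/2^r .
\]
\end{lemma}

This is optimal apart from the constants $3$ and $2$. To see this, recall that polynomials of degree $d$ in $r$ variables can take arbitrary values on the $D$ points of Hamming weight at most $d$. For each such point take the polynomial that is $1$ there and $0$ on the others. If $S$ omits half of these $D$ polynomials, then the probability in the lemma is at least $D/2^{r+1}$.

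\subsection{Constant-depth circuits}

The central question of \cite{BDF22} is whether $\AC$ can distinguish simple $k$-indistinguishable sources for large $k$, say $k = n^{0.1}$. Theorem~\ref{thm:known} gives a positive answer for logarithmic degree. The question was left open for every constant degree. It is shown in \cite{BDF22} that a negative answer, even for degree one, would prove a conjecture of Servedio and Viola on the hardness of inner product for $\AC$ with a bottom layer of parity gates.

\paragraph{Our results.}
By Theorem~\ref{thm:or}, a positive answer for constant degree cannot use OR as the test. We show that with a deeper test, degree three is enough.

\begin{theorem} \label{thm:ac0}
For all integers $k \ge 2$ and $\lambda \ge 1$ there are $n \le c\lambda^2 k^3 \log^c k$, two $k$-indistinguishable sources $X^0, X^1$ of degree $3$ on $\zo^n$, and a circuit $C$ of depth $c$ and size $n^c$ such that
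\[
  \Pr[C(X^\sigma) = \sigma] \ge 1 - e^{-\lambda} \qquad \text{for } \sigma \in \zo .
\]
\end{theorem}

Here circuits have unbounded fan-in AND and OR gates, and negations. Taking $\lambda = \lceil\log^2 k\rceil$ gives $k \ge n^{1/3 - o(1)}$ with negligible error. We stress that the indistinguishability is perfect. The sampler has degree $3$ jointly in $\sigma$ and the seed, so we obtain a perfectly $k$-private secret-sharing scheme with cubic sharing and reconstruction in $\AC$.

The construction also shows that Corollary~\ref{cor:trees} does not extend from decision trees to depth two.

\begin{theorem} \label{thm:cnf}
For every $k \ge 2$ there are two $k$-indistinguishable sources of degree $3$ on which a CNF of size $2^{c\log^c k}$ has advantage at least $c/k$.
\end{theorem}

Thus fooling CNFs of size $s$ with error $1/s$ requires $k \ge 2^{\log^{c} s}$ for cubic sources, whereas $k = c \log^2 s$ suffices if one of the distributions is uniform \cite{Baz09}. We do not settle the $\AC$ question for degrees one and two, nor the related question in \cite{BDF22} about samplers in $\mathrm{NC}^0$.

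\paragraph{Techniques.}
The construction resembles a method that Derksen, Ivanov, Lee, and Viola \cite{DILV24} developed to build small-bias distributions with unusual Hamming weight. They symmetrize, which turns a condition on all sets of $k$ coordinates into $k$ univariate moment equations. They observe that $k+1$ weights suffice to satisfy these equations. Then they add a very small amount of noise, which repairs the remaining tests while preserving what a threshold sees.

We too use symmetric distributions, namely mixtures of independent coins as in \cite{BDF22}. The obstacle is that the mixing probabilities must be sampled exactly, while polynomials of constant degree cannot even approach probability $1/3$ \cite{KS26}. We start from a discrete Gaussian, which factors into few pieces and satisfies the moment equations up to an exponentially small error. We cancel this error with noise supported on $ck$ weights, leaving the all-zero weight untouched. Because the noise is so small, its binary digits can be stored in the ranks of a few quadratic forms. Each output bit is then a polylogarithmic-size formula of quadratic polynomials. Finally, a randomized encoding \cite{IK02,AIK06} brings the degree down to three. Randomized encodings are also discussed in \cite{BDF22}, where the difficulty is to decode them in $\AC$. Our formulas are small enough for this.

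Lemma~\ref{lem:few} is a rank argument, analogous to the one for Gaussian mixtures in \cite{DILV24}. There, the evaluations of a mixture on an arithmetic progression form a low-rank matrix, which is compared with an invertible one. Here the progression is replaced by a random affine subspace. Related comparisons between the density of a set and the dimension of the polynomials on it appear in \cite{KS05,BHL12}.

\section{Proof of Theorem~\ref{thm:or}}

Besides Lemma~\ref{lem:few}, we need the approximate degree of OR.

\begin{fact}[\cite{BCWZ99}] \label{fact:approx}
For every $s \ge 1$ and $0 < \delta \le 1/4$ there is a real polynomial $p$ of degree at most $c\sqrt{s \log(1/\delta)}$ such that $|p(x) - \OR(x)| \le \delta$ for all $x \in \zo^s$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:or} assuming Lemma~\ref{lem:few}]
Let $t := \lceil 2\sqrt{d\lambda} + 2\lambda \rceil$, $r := 2d + t$, and $D := \binom{r}{\le d}$. We have $t(t - 2\lambda) \ge 4d\lambda$, that is, $t^2 \ge 2 \lambda r$. By Hoeffding's inequality,
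\[
  D/2^r \le e^{-t^2/(2r)} \le e^{-\lambda} = \eps/4 .
\]
Let $X$ and $Y$ be the two sources. Apply Lemma~\ref{lem:few} to each, and let $S$ be the union of the two sets. Then $|S| \le 6D$, and both
\[
  \E[\OR(X)] - \E[\OR(X_S)] \qquad\text{and}\qquad \E[\OR(Y)] - \E[\OR(Y_S)]
\]
lie in $[0, \eps/2]$.

Let $p$ be given by Fact~\ref{fact:approx} for $|S|$ bits and $\delta = \eps/4$. Its degree is at most $k := c\sqrt{D\lambda}$. If the sources are $k$-indistinguishable then $\E[p(X_S)] = \E[p(Y_S)]$, and so $\E[\OR(X_S)]$ and $\E[\OR(Y_S)]$ differ by at most $\eps/2$. Hence the advantage of $\OR$ is at most $\eps$.

The two bounds on $k$ follow from $D \le (er/d)^d$ with $r \le 4(d + \lambda)$, and from $D \le 2^r$.
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:few}.}
Let $X$ be sampled by $P_1, \ldots, P_n\colon \F_2^m \to \F_2$. Let $\mu$ be the uniform measure on $\F_2^m$ and put $\gamma := 2^{-r-1}$.

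We choose $S$ greedily, starting with $V_0 := \F_2^m$. At step $t$ we look for an index $i_t$ such that
\[
  W_t := \{x \in V_{t-1} : P_{i_t}(x) = 1\}
\]
has measure at least $\gamma$, and we set $V_t := V_{t-1} \setminus W_t$. We stop when there is no such index. Let $T$ be the number of completed steps and $S := \{i_1, \ldots, i_T\}$. The event that $X_S = 0$ and $X \ne 0$ is the set
\[
  Z := \{x \in V_T : P_i(x) = 1 \text{ for some } i\}.
\]

Let $A\colon \F_2^r \to \F_2^m$ be a uniformly random affine map. The $2^r$ points $A(a)$ are uniform and pairwise independent. For every $A$, the functions $P_i \circ A$ are polynomials of degree at most $d$ in $r$ variables. Therefore
\begin{equation} \label{eq:rank}
  \rank \bigl( P_i(A(a)) \bigr)_{i \in [n],\, a \in \F_2^r} \le D .
\end{equation}
The next two claims complete the proof. Each exhibits an invertible submatrix in \eqref{eq:rank}.

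\begin{claim}
$T \le 3D$.
\end{claim}

\begin{proof}
Fix $t$, and let $H$ be the number of $a$ with $A(a) \in W_t$. Then $\E[H] \ge 2^r\gamma = 1/2$, and pairwise independence gives $\E[H^2] \le \E[H] + \E[H]^2$. So
\[
  \Pr[H > 0] \ge \E[H]^2/\E[H^2] \ge 1/3 .
\]
Hence there is an $A$ whose image meets at least $T/3$ of the sets $W_t$. For each of these $t$ pick $a_t$ with $A(a_t) \in W_t$. We have $P_{i_t}(A(a_t)) = 1$. For $t < t'$ we have $P_{i_t}(A(a_{t'})) = 0$, because $W_{t'} \subseteq V_t$. This is a triangular submatrix with ones on the diagonal, so $T/3 \le D$.
\end{proof}

\begin{claim}
$\mu(Z) \le 2D/2^r$.
\end{claim}

\begin{proof}
For each $x \in Z$ fix an index $i(x)$ with $P_{i(x)}(x) = 1$, and let
\[
  W(x) := \{x' \in V_T : P_{i(x)}(x') = 1\}.
\]
Since the greedy process has stopped, $\mu(W(x)) < \gamma$.

Call $a \in \F_2^r$ \emph{isolated} if $A(a) \in Z$ and $A(a') \notin W(A(a))$ for all $a' \ne a$. Conditioned on $A(a)$, each $A(a')$ is uniform. By a union bound, $a$ is isolated with probability at least $\mu(Z)(1 - 2^r\gamma) = \mu(Z)/2$. Fix an $A$ with at least $2^r\mu(Z)/2$ isolated points.

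Let $a \ne a'$ be isolated. The point $A(a')$ is in $V_T$ but not in $W(A(a))$, so $P_{i(A(a))}$ vanishes at $A(a')$. This polynomial equals $1$ at $A(a)$. Thus the isolated points give an identity submatrix in \eqref{eq:rank}, and $2^r \mu(Z)/2 \le D$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:ac0} and~\ref{thm:cnf}}

We pass through an intermediate class of samplers.

\begin{definition}
A \emph{formula} is a tree of fan-in two addition and multiplication gates over $\F_2$, whose leaves are variables or constants. In a \emph{Q-formula}, a leaf may be any polynomial of degree at most $2$, in any number of variables.
\end{definition}

We state two lemmas and prove them in the following sections. The first is the main construction. It shares a bit $\sigma$ so that, with probability about $1/k$, a string of zeros signals that $\sigma$ is in the clear.

\begin{lemma} \label{lem:block}
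For every $k \ge 2$ there is $N = 2^\ell \le ck$ such that the following holds for every $m$. There are Q-formulas $z, b_1, \ldots, b_m$ of depth $c \log \ell$ in a bit $\sigma$ and a uniform seed, and an event $G$ of probability $1/(4N)$ determined by the seed, such that:
\begin{enumerate}
\item the joint distribution of $z$ and any $k$ of the $b_i$ does not depend on $\sigma$;
\item if $G$ occurs then $z = \sigma$ and $b_1 = \cdots = b_m = 0$;
\item for each $\sigma$, the probability that $b_1 = \cdots = b_m = 0$ and $G$ does not occur is at most $e^{-m/N^2}$.
\end{enumerate}
\end{lemma}

The second lemma reduces the degree.

\begin{lemma} \label{lem:encode}
Let $F(x)$ be a Q-formula of depth $h$. There are a map $\Enc(x,\rho)$ with at most $7^h$ output bits, each of degree at most $3$ in $(x,\rho)$, and a formula $\Dec$ of depth at most $3h$, such that:
\begin{enumerate}
\item $\Dec(\Enc(x,\rho)) = F(x)$ for all $x$ and $\rho$;
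\item for fixed $x$ and uniform $\rho$, the distribution of $\Enc(x,\rho)$ depends only on $F(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ac0} assuming Lemmas~\ref{lem:block} and~\ref{lem:encode}]
Let $M := 4N\lambda$ and $m := N^2 \lceil \lambda + \ln M \rceil$. Sample $M$ blocks $(z, b_1, \ldots, b_m)$ from Lemma~\ref{lem:block}, with the same $\sigma$ and independent seeds. Replace each of these bits with its encoding from Lemma~\ref{lem:encode}, using an independent $\rho$ each time. The result is the source $X^\sigma$, which has degree $3$. Each encoding has length at most $\ell^c$, so
\[
  n \le M (m+1) \ell^c \le c\lambda^2 k^3 \log^c k .
\]

Any $k$ coordinates of $X^\sigma$ belong to the encodings of at most $k$ bits. The joint distribution of these bits does not depend on $\sigma$, by Item~1 of Lemma~\ref{lem:block} and the independence of the blocks. Conditioned on $\sigma$ and the seeds of the blocks, the encodings are independent, and the distribution of each is determined by the bit it encodes. Hence $X^0$ and $X^1$ are $k$-indistinguishable.

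The circuit $C$ decodes all the bits, and outputs $1$ if some block has $z = 1$ and $b_1 = \cdots = b_m = 0$. If $\sigma = 1$, it can only err when $G$ occurs in no block. This has probability $(1 - 1/(4N))^M \le e^{-\lambda}$. If $\sigma = 0$, it can only err when the event in Item~3 occurs in some block. This has probability at most $M e^{-m/N^2} \le e^{-\lambda}$.

It remains to implement the decoding. Each decoder is a formula of depth $c\log \ell$. Cut it into $c$ layers of depth at most $\log \ell$. A gate at the top of a layer depends on at most $\ell$ bits from below the layer, and so is a DNF in those bits with at most $2^\ell = N$ terms. As $N \le n$, the circuit $C$ has depth $c$ and size $n^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cnf} assuming Lemmas~\ref{lem:block} and~\ref{lem:encode}]
Use the same sources with $M := 1$ and $m := N^2\lceil \ln (8N) \rceil$. The test $C$ is now an AND of $m+1$ functions of at most $\ell^c$ bits each. So it is a CNF of size $2^{c\log^c k}$. It accepts $X^1$ with probability at least $1/(4N)$, and $X^0$ with probability at most $1/(8N)$.
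\end{proof}

\section{From Q-formulas to degree three}

In this section we prove Lemma~\ref{lem:encode}. It is a variant of the gate-by-gate encodings of formulas that originate in Yao's garbled circuits, see \cite{IK02,AIK06,AIK14}. We include a proof because we need the degree to stay at three when the leaves are quadratic, and we need a shallow decoder.

\begin{proof}[Proof of Lemma~\ref{lem:encode}]
We prove by induction on $h$ that the conclusion holds for the function $aF + b$, whenever each of $a$ and $b$ is a constant or one of the variables $x$. The lemma is the case $a = 1$, $b = 0$.

If $h = 0$ then $aF + b$ has degree at most $3$, and it is its own encoding. Otherwise let $F_1$ and $F_2$ be the inputs of the top gate, and let $r_1, r_2, \ldots$ be new uniform bits.

If $F = F_1 + F_2$, set
\[
  z_1 := aF_1 + r_1, \qquad z_2 := aF_2 + r_2, \qquad z_3 := b + r_1 + r_2 .
\]
Then $aF + b = z_1 + z_2 + z_3$.

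If $F = F_1 F_2$, set
\begin{align*}
  z_1 &:= aF_1 + r_1, & z_2 &:= F_2 + r_2, & z_3 &:= F_1 + r_3, \\
  z_4 &:= a r_2 + r_4, & z_5 &:= r_4 F_1 + r_5, & z_6 &:= r_1 F_2 + r_6,
\end{align*}
and $z_7 := b + r_1 r_2 + a r_2 r_3 + r_3 r_4 + r_5 + r_6$. Expanding gives
\[
  aF + b = z_1 z_2 + z_3 z_4 + z_5 + z_6 + z_7 .
\]

In both cases, every $z_j$ but the last is $r_j$ plus a function of $x, r_1, \ldots, r_{j-1}$. So for fixed $x$ these bits are uniform and independent. The last bit is determined by them and by $aF+b$. Thus the distribution of the tuple $(z_j)$ depends only on the value of $aF+b$, and a formula of depth at most $3$ recovers this value.

Each $z_j$ is either a polynomial of degree at most $3$, which we output, or has the form $a'F_i + b'$, where $a'$ and $b'$ are variables or constants. In the latter case we encode it by induction, with new randomness, counting the $r_j$ among the variables. Conditioned on $x$ and the $r_j$, these encodings are independent, and the distribution of each depends only on its $z_j$. This gives Items~1 and~2. The length is at most $7 \cdot 7^{h-1}$, and the decoder has depth at most $3 + 3(h-1)$.
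\end{proof}

\section{Proof of Lemma~\ref{lem:block}}

Let $K$ be the least power of two that exceeds both $2k$ and a sufficiently large absolute constant. Put
\[
  N := 256K, \qquad \ell := \log N, \qquad q := 1 - 1/N .
\]

We need two lemmas. The first says that the moments of an alternating discrete Gaussian can be cancelled exactly by exponentially small dyadic noise on $K$ points.

\begin{lemma} \label{lem:moments}
There are $\eta_1, \ldots, \eta_K \in 2^{-N^3}\Z$ with $|\eta_j| \le 2^{-128K}$ such that every real polynomial $p$ of degree less than $K$ satisfies
\[
  \sum_{u = -N+1}^{N} (-1)^u q^{u^2} p(u) + \sum_{j=1}^K \eta_j\, p(j) = 0 .
\]
\end{lemma}

The second says that we can sample signs whose means are these coefficients. Integer arguments are always written in binary.

\begin{definition}
A function $\phi\colon \zo^s \to [-1,1]$ is \emph{realizable} if there is a Q-formula $T(\theta,y)$ of depth $c\log \ell$, each of whose leaves is a bit of $\theta$ or a polynomial in $y$ alone, such that for every $\theta$,
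\[
  \E_y\bigl[(-1)^{T(\theta,y)}\bigr] = \phi(\theta) .
\]
\end{definition}

\begin{lemma} \label{lem:realize}
The following functions are realizable.
\begin{enumerate}
\item Every $\phi\colon \{0, \ldots, R-1\} \to 2^{-N^3}\Z$ with $|\phi| \le 2^{-L_0}$, where $R \le N$ and $L_0 \ge 128\max\{R,\ell\}$ are powers of two.
\item The function $u \mapsto (-1)^u q^{u^2}$ on $\{0, \ldots, N\}$.
\end{enumerate}
\end{lemma}

The constants $1$, $-1$, and $0$ are realized by $T = 0$, $T = 1$, and $T = y_1$. We will also use the following closure properties.

\begin{fact} \label{fact:closure}
Each of these operations on realizable functions increases the depth by at most $c\log\ell$:
\begin{enumerate}
\item taking the product of at most $c\ell$ functions;
\item averaging over some of the bits of $\theta$;
\item substituting formulas of depth $c \log \ell$ for the bits of $\theta$;
\item defining a function by at most $c\ell$ cases, each recognized by a formula of depth $c\log\ell$ in $\theta$.
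\end{enumerate}
\end{fact}

\begin{proof}
For a product, add the Q-formulas, using disjoint variables $y$. To average over a bit, move it from $\theta$ to $y$. Substitution is immediate. For a definition by cases, multiply each Q-formula by the indicator of its case and add the results.
\end{proof}

We only nest these operations a constant number of times. We also use the standard fact that addition, multiplication, and comparison of $c\ell$-bit integers have formulas of depth $c\log\ell$.

\begin{proof}[Proof of Lemma~\ref{lem:block} assuming Lemmas~\ref{lem:moments} and~\ref{lem:realize}]
The seed contains uniform $a \in \{0,1,2,3\}$ and $v \in \{0, \ldots, N-1\}$. Let $u := v + \Id(a \ne 0)$ and
\[
  \psi(a,v) :=
  \begin{cases}
    (-1)^u q^{u^2} & \text{if } a \in \{0,1\}, \\
    \eta_u & \text{if } a = 2 \text{ and } u \le K, \\
    0 & \text{otherwise.}
  \end{cases}
\]
The first case is realizable by Item~2 of Lemma~\ref{lem:realize}, and the second by Item~1 with $R = K$ and $L_0 = 128K$. By Fact~\ref{fact:closure}, some $T(a,v,y)$ realizes $\psi$. The rest of the seed consists of $y$ and of uniform $r_i, r_i' \in \{0, \ldots, N-1\}$ for $i \in [m]$. We output
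\[
  z := \sigma + T(a,v,y), \qquad b_i := \Id(r_i < u) \cdot \Id(r_i' < u) .
\]
These are Q-formulas of depth $c\log\ell$. Conditioned on $(a,v)$ they are independent, and each $b_i$ is $1$ with probability $u^2/N^2$.

Let $G$ be the event $u = 0$. It is the same as $a = v = 0$, so it has probability $1/(4N)$. On $G$ all the $b_i$ vanish. Moreover $\psi(0,0) = 1$, which forces $T(0,0,y) = 0$ for every $y$, and so $z = \sigma$. This proves Item~2. Outside $G$ we have $u \ge 1$, and all the $b_i$ vanish with probability at most $(1 - 1/N^2)^m$. This proves Item~3.

For Item~1, let $\mathcal{B}$ be an event that fixes the values of at most $k$ of the $b_i$. Its probability conditioned on $(a,v)$ is $p(u)$, where $p$ is an even polynomial of degree at most $2k < K$. For $w \in \zo$ we get
\[
  \Pr[z = w \text{ and } \mathcal{B}] = \frac12 \E[p(u)] + \frac{(-1)^{\sigma + w}}{2} \E[\psi(a,v)\, p(u)] .
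\]
The first term does not involve $\sigma$. For the second,
\[
  4N \cdot \E[\psi(a,v)\, p(u)]
  = \sum_{u=0}^{N-1} (-1)^u q^{u^2} p(u) + \sum_{u=1}^{N} (-1)^u q^{u^2} p(u) + \sum_{j=1}^K \eta_j\, p(j) .
\]
As $p$ is even, we can replace $u$ with $-u$ in the first sum. The right-hand side is then $0$ by Lemma~\ref{lem:moments}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:moments}}

For $j \in [K]$ let
\[
  p_j(x) := \prod_{i \in [K] \setminus \{j\}} \frac{x - i}{j - i} = \binom{x-1}{j-1}\binom{K-x}{K-j},
  \qquad
  \eta_j := -\sum_{u=-N+1}^{N} (-1)^u q^{u^2} p_j(u) .
\]
Every polynomial $p$ of degree less than $K$ equals $\sum_j p(j) p_j$, which gives the identity in the lemma. The $p_j$ take integer values on $\Z$, and $q^{u^2}$ is an integer multiple of $2^{-\ell u^2}$. Since $\ell N^2 \le N^3$, we have $\eta_j \in 2^{-N^3}\Z$.

It remains to bound $\eta_j$. For complex $\zeta$, using $\binom{K-1}{j-1} \le 2^{K-1}$,
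\begin{equation} \label{eq:lagrange}
  |p_j(\zeta)|
  \le \frac{(|\zeta| + K)^{K-1}}{(j-1)!\,(K-j)!}
  \le 4^{K-1} \frac{\bigl((|\zeta| + K)/2\bigr)^{K-1}}{(K-1)!}
  \le 4^K e^{(|\zeta| + K)/2}
  \le 7^K e^{|\zeta|/2} .
\end{equation}
Write $q = e^{-\alpha}$, so that $1/N \le \alpha \le 2/N$, and let $g(\zeta) := e^{-\alpha \zeta^2} p_j(\zeta)$. We compare $-\eta_j$ with the sum of $(-1)^u g(u)$ over all integers. By \eqref{eq:lagrange}, the missing terms contribute at most
\begin{equation} \label{eq:tail}
  \sum_{|u| \ge N} 7^K e^{-u^2/N + |u|/2} \le 7^K \sum_{|u| \ge N} e^{-|u|/2} \le c\, 7^K e^{-N/2} .
\end{equation}

For the full sum, Poisson summation gives
\[
  \sum_{u \in \Z} (-1)^u g(u) = \sum_{t \text{ odd}} \int_\R g(x) e^{\mathrm{i} \pi t x}\, dx .
\]
The function $g$ is entire and decays rapidly in every horizontal strip. So we can move the line of integration to $\R + \mathrm{i}N$ if $t > 0$, and to $\R - \mathrm{i}N$ if $t < 0$. On the new line the exponential has modulus $e^{-\pi |t| N}$, and \eqref{eq:lagrange} gives
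\[
  |g(x \pm \mathrm{i}N)| \le e^{-\alpha x^2 + \alpha N^2} \cdot 7^K e^{(|x| + N)/2} \le 7^K e^{5N/2} e^{-x^2/N + |x|/2} .
\]
We have $\int_\R e^{-x^2/N + |x|/2}\, dx \le 2\sqrt{\pi N} e^{N/16}$. As $\pi - 5/2 - 1/16 > 0.57$, summing over $t$ yields
\begin{equation} \label{eq:poisson}
  \Bigl| \sum_{u \in \Z} (-1)^u g(u) \Bigr| \le c \sqrt N\, 7^K e^{-0.57 N} \le c\, 7^K e^{-N/2} .
\end{equation}
By \eqref{eq:tail} and \eqref{eq:poisson}, $|\eta_j| \le c\, 7^K e^{-128K}$. This is at most $2^{-128K}$ because $K$ is large. \qed

\subsection{Proof of Lemma~\ref{lem:realize}}

We use the identity
\begin{equation} \label{eq:bias}
  \E_{y,y'}\bigl[(-1)^{y^\top M y'}\bigr] = 2^{-\rank M},
\end{equation}
valid for every matrix $M$ over $\F_2$. If the entries of $M(\theta)$ are affine in $\theta \in \zo^s$, then
\[
  y^\top M(\theta) y' = Q_0 + \theta_1 Q_1 + \cdots + \theta_s Q_s
\]
for quadratic forms $Q_i$ in $(y,y')$. So for $s \le c\ell$ the function $2^{-\rank M(\theta)}$ is realizable, however large the matrix is.

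The next claim stores a truth table in such a rank. It combines Nechiporuk's construction of parity branching programs (see \cite{Juk12}) with Valiant's expression of branching programs as determinants \cite{Val79}.

\begin{claim} \label{claim:table}
For every $s \ge 2$ there is $w \le 5 \cdot 2^{s/2}$ such that every $f\colon \zo^s \to \zo$ has a $w \times w$ matrix $M(\theta)$ over $\F_2$, with affine entries, satisfying $\rank M(\theta) = w - 1 + f(\theta)$.
\end{claim}

\begin{proof}
Split $\theta$ into two parts of $\lceil s/2 \rceil$ and $\lfloor s/2 \rfloor$ bits. Take a complete decision tree on the first part, directed away from its root, and one on the second part, directed towards its root. Label each edge with its literal, $\theta_i$ or $1 + \theta_i$. Join a leaf of the first tree to a leaf of the second by an edge labeled $1$ if $f$ is $1$ on the corresponding input.

The graph is acyclic, and its number of vertices is $w + 1 \le 2(2^{\lceil s/2\rceil} + 2^{\lfloor s/2 \rfloor}) \le 5 \cdot 2^{s/2}$. Number them $0, \ldots, w$ in topological order, with the two roots first and last. Let $B(\theta)$ be the matrix of edge labels. It is strictly upper triangular, so $\det(I+B) = 1$ and $(I + B)^{-1} = \sum_{j \ge 0} B^j$. The $(0,w)$ entry of this inverse counts, modulo $2$, the paths from $0$ to $w$ whose labels all evaluate to $1$. So it equals $f(\theta)$.

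Let $M$ be $I+B$ with row $w$ and column $0$ deleted. By Cramer's rule, $\det M(\theta) = f(\theta)$. The rows and columns $1, \ldots, w-1$ form a triangular submatrix of $M$ with ones on the diagonal. Hence the rank is $w$ if $f(\theta) = 1$, and $w-1$ otherwise.
\end{proof}

\begin{claim} \label{claim:signed}
Let $2 \le s \le 4\ell$ and let $w$ be as in Claim~\ref{claim:table}. For every $\delta\colon \zo^s \to \{-1,0,1\}$, the function $2^{-w-1}\delta$ is realizable.
\end{claim}

\begin{proof}
Write $\delta = f_+ - f_-$ with $f_+$ and $f_-$ Boolean. By Claim~\ref{claim:table} and \eqref{eq:bias}, the functions $2^{-w}(2 - f_-)$ and $-2^{-w}(2 - f_+)$ are realizable. Choosing between them with a uniform bit realizes their average, which is $2^{-w-1}\delta$.
\end{proof}

So we can look up any table, at the price of a factor $2^{-w-1}$. This price is affordable for binary digits that lie far enough to the right.

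\begin{proof}[Proof of Item~1 of Lemma~\ref{lem:realize}]
Write
\[
  \phi(v) = \sum_{j \ge L_0} \delta(v,j)\, 2^{-j},
\]
where $\delta(v,j) \in \{-1,0,1\}$, and $\delta(v,j) = 0$ for $j > N^3$. For each power of two $L$ with $L_0 \le L \le N^3$ let
\[
  \phi_L(v) := \sum_{i=0}^{L-1} \delta(v, L+i)\, 2^{-L-i} .
\]
There are at most $3\ell$ such $L$, and $\phi = \sum_L \phi_L$. Let $J$ be the power of two with $3\ell \le J < 6\ell$. It suffices to realize each $J\phi_L$. Indeed, we can then pad the list of these functions to length $J$ with zero functions, and select one with a uniform index.

Fix $L$. The pair $(v,i)$ has $s = \log(RL) \le 4\ell$ bits. By Claim~\ref{claim:signed}, the function $2^{-w-1}\delta(v,L+i)$ is realizable for some
\[
  w \le 5\sqrt{RL} \le L/2 ,
\]
where we used $L \ge 128R$. Since $J \le L$ and $L \ge 128$, the integer
\[
  t := L - w - 1 - \log(LJ)
\]
is nonnegative.

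Next we realize $2^{-t-i}$ as a function of $i$. Let $i_0, i_1, \ldots$ be the bits of $i$. Take the diagonal matrix with $t$ entries equal to $1$ and, for each $j$, with $2^j$ entries equal to $i_j$. Its rank is $t+i$, and we apply \eqref{eq:bias}.

The product of the two functions is $LJ \cdot \delta(v,L+i)\, 2^{-L-i}$. Its average over $i$ is $J\phi_L(v)$.
\end{proof}

\begin{proof}[Proof of Item~2 of Lemma~\ref{lem:realize}]
We first realize any constant $\beta \in 2^{-N^3}\Z$ with $0 \le \beta \le 1 - 1/N$. Let $L_0$ be the power of two with $128\ell \le L_0 < 256\ell$. Let $\beta_0$ be $\beta$ rounded down to a multiple of $2^{-L_0-\ell}$. Then $N(\beta - \beta_0)$ is a multiple of $2^{-N^3}$ in $[0, 2^{-L_0}]$, so it is realizable by Item~1 with $R = 1$.

Let $\xi$ be a uniform multiple of $2^{-L_0-\ell}$ in $[0,1)$; it has $c\ell$ bits. Consider the function of $\xi$ that equals $1$ on $[0,\beta_0)$, equals $N(\beta - \beta_0)$ on $[\beta_0, \beta_0 + 1/N)$, and equals $0$ elsewhere. It is realizable by Fact~\ref{fact:closure}. As $\beta_0 + 1/N \le 1$, its average is exactly $\beta$.

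In particular, the constants $q^{2^j}$ for $0 \le j \le 2\ell$ are realizable. Let $T_j$ realize $q^{2^j}$, with disjoint variables for different $j$, and let $(u^2)_j$ be the $j$-th bit of $u^2$. Then
\[
  (u \bmod 2) + \sum_{j=0}^{2\ell} (u^2)_j \cdot T_j
\]
has depth $c\log\ell$ and realizes $(-1)^u \prod_j q^{2^j (u^2)_j} = (-1)^u q^{u^2}$.
\end{proof}

\end{document}
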